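\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\jet}{\mathrm j}
\newcommand{\der}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\begin{document}

\title[Hardy Fields over O-minimal Structures]{Hardy Fields over O-minimal Structures, $\omega$-Freeness, and the Intermediate Value Property}
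\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be any o-minimal expansion of the real field. We show that a Hardy field closed under the functions definable in $\cR$ has an $\omega$-free newtonian Hardy field extension that is again closed under these functions. For $\cR=\R_{\mathrm{an,exp}}$ and similar structures, the maximal such fields are maximal Hardy fields, and they have the intermediate value property for all continuous definable functions of $y,y',\dots,y^{(n)}$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The germs at $+\infty$ of the functions definable in an o-minimal expansion $\cR$ of the real field form a Hardy field, and applying a definable function to such germs gives another one. Van den Dries, Macintyre, and Marker~\cite{DMM} made this closure property into a definition. An {\em $\cR$-Hardy field\/} is a Hardy field $H$ such that $F(f_1,\dots,f_n)\in H$ whenever $f_1,\dots,f_n\in H$ and $F\colon\R^n\to\R$ is definable in $\cR$ without parameters. Each $\cR$-Hardy field lies in a maximal one. That one contains $\R$, so allowing real parameters would give the same maximal objects. If $\cR$ is the real field itself, these are just the maximal Hardy fields.

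Aschenbrenner, van den Dries, and van der Hoeven showed in~\cite{ADH1} that maximal Hardy fields are $\omega$-free, and conjectured that they have the intermediate value property for differential polynomials. They proved this in~\cite{ADH2}: maximal Hardy fields are {\em $H$-closed}, that is, Liouville closed $\omega$-free newtonian $H$-fields. They are also $\eta_1$-ordered~\cite{ADH3}; see~\cite{AD} for the analytic case. The germs constructed in these papers are only guaranteed not to oscillate with respect to semialgebraic sets, so these theorems do not tell us how to extend an $\cR$-Hardy field. The general results on that problem known to us concern equations of order~$1$: the intermediate value theorem of van den Dries~\cite{D2}, and Kaplan's work on Liouville closures~\cite{K2}. In the special case of an analytic vector field with a formal invariant curve, Le Gal and Sanz~\cite{LS} found trajectories that do not oscillate with respect to subanalytic sets.

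\begin{thmA}
For every o-minimal expansion $\cR$ of the real field, every maximal $\cR$-Hardy field is $H$-closed. Thus every $\cR$-Hardy field has an $\omega$-free newtonian $\cR$-Hardy field extension with the intermediate value property for differential polynomials.
\end{thmA}

\noindent
There is no growth condition on $\cR$; the transexponential structures of~\cite{CKP} are included. For the real field this is the theorem of~\cite{ADH2}, which we use and do not reprove.

Call $\cR$ {\em simply exponential\/} if $\cR=(\cR_0,\exp)$ where $\cR_0$ is polynomially bounded and defines $\exp|_{[0,1]}$. Examples are $\R_{\exp}$ and $\R_{\mathrm{an,exp}}$.

\begin{thmB}
If $\cR$ is polynomially bounded or simply exponential, then every maximal $\cR$-Hardy field is a maximal Hardy field.
\end{thmB}

\noindent
So everything known about maximal Hardy fields applies to them. Our last result takes the conjecture of~\cite{ADH1} from polynomials to definable functions.

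\begin{thmC}
Let $\cR$ be simply exponential, $H$ a maximal $\cR$-Hardy field, and $F\colon H^{n+1}\to H$ continuous and definable with parameters from $H$. If $f<g$ in $H$ and
$$F(f,f',\dots,f^{(n)})\ <\ 0\ <\ F(g,g',\dots,g^{(n)}),$$
then $F(y,y',\dots,y^{(n)})=0$ for some $y\in H$ with $f<y<g$.
\end{thmC}

\noindent
For instance, $y=\Phi(x,y',\dots,y^{(n)})$ has a solution in a Hardy field for every bounded continuous $\Phi$ definable in $\R_{\mathrm{an,exp}}$. We do not know whether Theorems~B and~C hold for all o-minimal structures; our proofs need the valuation inequality.

\medskip\noindent
The main step is to show that no definable differential equation is approximately satisfied along a divergent pc-sequence in a maximal $\cR$-Hardy field. Following Kaplan's treatment of the power bounded case~\cite{K1} of \cite[Section~11.4]{ADH}, we take such an equation of least order, solved for its highest derivative. In Section~\ref{jets} we reduce to two cases: either the equation is polynomial, and then~\cite{ADH2} applies, or it is so nearly linear that a contraction argument solves it (Section~\ref{ext}). Theorems~B and~C are proved in Section~\ref{ivp}.

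\subsection*{Notations and terminology}
We use the terminology of~\cite{ADH}; in particular $f^\dagger=f'/f$ and $\omega(z)=-2z'-z^2$. In every ordered field, $\cO$ is the convex hull of $\Q$, and $v,\preceq,\prec,\asymp,\sim$ refer to this valuation ring. We put $\jet_ny:=(y,y',\dots,y^{(n-1)})$ and use the maximum norm on tuples. The ring of continuous germs at $+\infty$ is $\C$, and $x$ is the germ of the identity.

We let $T$ be the theory of $\cR$. Given $K\models T$, ``definable'' allows parameters from $K$, and $K\langle y\rangle$ is the {\em definable closure\/} of $K$ and $y$. Independence and rank refer to definable closure. For a function $F$ of $Y_0,Y_1,\dots$ we write $\der_kF$ for $\der F/\der Y_k$.

\section{Preliminaries on $\cR$-Hardy Fields}\label{prelim}

\subsection*{Non-oscillating germs}
Let $K$ be a subfield of $\C$ closed under the $0$-definable functions. Then $K\models T$, and a formula over $K$ holds in $K$ iff it holds in $\cR$ for all large $t$ when its parameters are evaluated at $t$ \cite[Section~5]{DMM}. Call a tuple $y$ from $\C$ {\em non-oscillating over $K$\/} if each formula over $K$ is eventually true or eventually false at $y$. The germs $F(y)$, with $F$ definable, then form a field $K\langle y\rangle\subseteq\C$ of the same kind.

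By o-minimality, a single germ $y$ is non-oscillating if each $y-a$ with $a\in K$ has eventually constant sign. By compactness, a tuple is non-oscillating if it eventually satisfies each formula in a set that generates a complete type. Cell decomposition and the chain rule give:

\begin{lemma}\label{adjoin}
Let $H$ be an $\cR$-Hardy field and $y=(y_i)$ a tuple of $\C^1$-germs, non-oscillating over $H$, with all $y_i'\in H\langle y\rangle$. Then $H\langle y\rangle$ is an $\cR$-Hardy field.
\end{lemma}

\noindent
Real constants, antiderivatives and exponentials generate Hardy field extensions, so maximal $\cR$-Hardy fields contain $\R$ and are Liouville closed.

Let $K$ be an $\cR$-Hardy field, $p=(u_0,\dots,u_{r-1})$ independent over $K$ with $r\ge1$, and $G$ definable. By \cite[Lemma~2.13]{FK}, the derivation of $K$ extends uniquely to a derivation on $K\langle p\rangle$ that obeys the chain rule for $0$-definable $\C^1$-functions and satisfies $\jet_ru_0=p$ and $u_0^{(r)}=G(p)$. We call it the {\em $G$-derivation}. Write a definable $F$ as $F_0(h,Y)$ with $F_0$ $0$-definable and $h$ an independent tuple from $K$. The chain rule for $F_0$ yields a definable $F_G$ with $F(p)'=F_G(p)$ and
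\begin{equation}\label{chain}
F(\jet_rb)'\ =\ F_G(\jet_rb)+\der_{r-1}F(\jet_rb)\cdot\big(b^{(r)}-G(\jet_rb)\big)
\end{equation}
for all $b\in K$ with $\jet_rb$ outside some nowhere dense definable set.

\subsection*{Immediate elements}
Here $K$ is any model of $T$. A {\em scale\/} is a nonempty upward closed set $D\subseteq K^>$ such that for each $\fm\in D$ there is $\fn\prec\fm$ in $D$. It gives the convex subring
$$V(D)\ :=\ \big\{c\in K:\ \fm/(1+|c|)\in D\text{ for all }\fm\in D\big\}.$$
We call $D$ {\em special\/} if there is $\fm\in D$ with $\fm/\fn\in V(D)$ for all $\fn\in D$. In that case $D=\{\fm/c:c\in V(D)^>\}$ and $V(D)\ne\cO$. For a convex subring $V\ne K$, the set $V^+:=\{z\in K:z>V\}$ is a non-special scale with ring $V$.

An element $u$ of an ordered field extension is {\em $D$-approximable\/} if for each $\fm\in D$ there is $a\in K$ with $|u-a|\le\fm$. It is {\em immediate over $K$ with scale $D$\/} if in addition no $a\in K$ has $|u-a|<D$. Then each $|u-a|$ is $\sim$ an element of $D$. An element $u\notin K$ is immediate, for some scale, iff $v(u-K)$ has no largest element.

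An extension $E$ of $K$ {\em omits\/} a scale $U$ if every $z\in E$ with $z<U$ satisfies $z\le c<U$ for some $c\in K$. The next lemma is a relative of Freni's theorem~\cite{Fr} that an immediate element does not fill the cut above a $T$-convex ring. Our rings need not be $T$-convex.

\begin{lemma}\label{orth}
Let $u$, in an elementary extension of $K$, be immediate with non-special scale $D$, and let $V=V(D)$. Then $K\langle u\rangle$ omits $V^+$ and omits $D$.
\end{lemma}
\begin{proof}
Suppose $z\in K\langle u\rangle$ and $V<z<V^+$. By exchange, $u=f(z)$ with $f$ definable. Replacing $u$ by $-u$ if necessary, take $t_0\in V$, $t_0\ge1$, and $t_1\in V^+$ such that on $[t_0,t_1]$ the function $f$ is $\C^2$, $f'>0$, and both $f'$ and $k(t):=t^2f'(t)$ are monotone. Let $t\ge t_0$ increase through $V$. Then $u-f(t)$, and hence $\Delta(t):=f(2t)-f(t)$, becomes $\prec$ any given element of $D$.

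If $f'$ is increasing, then $\Delta(t)\ge f(t)-f(t_0)\sim u-f(t_0)$ for large $t$, which is impossible. If $k$ is decreasing, then
$$\Delta(t)\ \ge\ k(2t)/2t\ \ge\ f(t_1)-f(2t)\ \ge\ f(t_1)-u,$$
also impossible. So $f'$ decreases and $k$ increases. Then $\Delta(t)\ge k(t_0)/2t$, so every element of $D$ exceeds $k(t_0)/c$ for some $c\in V^>$. For large $t$ the element $f(t)-f(t_0)\le tk(t_0)$ lies in $D$. Thus $D$ is special, a contradiction.

Next let $W:=\{t\in K:0<t<D\}$, which is nonempty as $D$ is not special, and suppose $w\in K\langle u\rangle$ and $W<w<D$. As before we arrange $u=f(w)$ with $f$ increasing and $\C^1$ near $w$. By the first part, on an interval around $w$ with left endpoint $t_0\in W$ we have either $f'\le c\in V$ or $f'\ge z\in V^+$. In the first case $f(t)-f(t_0)\le ct<D$ for all $t\ge t_0$ in $W$, although this difference lies in $D$ for large $t\in W$. In the second case take $\fm\in D$ with $s:=\fm/z\in W$. Then $u-f(t)\ge f(t+s)-f(t)\ge\fm$ for all $t\ge t_0$ in $W$. Both are impossible.
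\end{proof}

\subsection*{Active elements}
Now let $K$ be a Hardy field that is a Liouville closed $H$-field, and put
$$\cA\ :=\ \{h':h\in\cO^+\}\ =\ \{h^\dagger:h\in\cO^+\},$$
the set of positive non-integrable germs in $K$. For $h\in\cO^+$ we have $h'/h\in\cA$ and $h'/h^{3/2}<\cA$. Thus $\cA$ is a scale with ring $\cO$. A positive $\iota<\cA$ has the form $h'/h^2$, so $\iota z<\cA$ for some $z\in\cO^+$. For $\phi_1\le\phi$ in $\cA$ we have
\begin{equation}\label{nest}
\phi_1^\dagger-\phi^\dagger\ \prec\ \phi,\qquad \omega(-\phi_1^\dagger)-\omega(-\phi^\dagger)\ \prec\ \phi^2.
\end{equation}
Indeed, if $\phi=h'$, then $h^{-2}\le\phi_1/\phi\le1$, so the first difference is $\phi\varepsilon$ with $\varepsilon\preceq1/h$, and the second is $2\phi\varepsilon'-\phi^2\varepsilon^2$.

A {\em $\lambda$-element\/} is an element $\lambda$ of an ordered field extension with $\lambda+\phi^\dagger\prec\phi$ for all $\phi\in\cA$. There is none in $K$, as $K$ is $\lambda$-free. So $\lambda$-elements are immediate with scale $\cA$, and they all realize the same cut. Likewise, $K$ is $\omega$-free iff no $w\in K$ satisfies $w-\omega(-\phi^\dagger)\prec\phi^2$ for all $\phi\in\cA$. See \cite[Sections~11.6, 11.7]{ADH}.

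An ordered differential field extension $E$ of $K$ is {\em admissible\/} if $|f'|<\cA$ for all $f\preceq1$ in $E$. Hardy field extensions are admissible.

\begin{lemma}\label{est}
Let $E$ be admissible, $\phi\in\cA$, $\delta=\phi^{-1}\der$, $z\in K$ positive infinite, and $s<s_1$ rational. If $f\in E$ and $f\preceq z^s$, then $\delta f\prec z^{s_1}$.
\end{lemma}
\begin{proof}
With $f=z^sg$ we have $\delta f=z^s(\delta g+sg\,\delta z/z)$. Here $\delta g\prec1$, and $\delta z/z\prec z^{s_1-s}$ because $\delta(z^{s-s_1})\prec1$.
\end{proof}

\noindent
We shall use the following results of Aschenbrenner, van den Dries, and van der Hoeven.

\begin{fact}\label{fact}
{\rm(i)} Every maximal Hardy field $M$ is $H$-closed, and each monic operator in $M[i][\der]$ is a product of monic operators of order~$1$ \cite{ADH2}.

{\rm(ii)} Suppose $K$ is $\omega$-free. Then every differentially algebraic $H$-field extension of $K$ with the same constants embeds over $K$ into every $H$-closed extension of $K$. If $K$ is not newtonian, it has such an extension that is proper and immediate \cite[13.6.1, 14.0.1, 14.5.10, 16.0.3]{ADH}.
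\end{fact}

\section{Jets at Immediate Cuts}\label{jets}

\noindent
In this section $K$ is an $\cR$-Hardy field and an $\omega$-free Liouville closed $H$-field; it need not contain $\R$. We let $u$ be immediate over $K$ with scale $D$, and put $V:=V(D)$. All notions below depend only on the cut of $u$. ``Near $u$'' means: in some interval around $u$ with endpoints in $K$.

\subsection*{Boxes}
An {\em approximation\/} is a triple $q=(a,\fm,\phi)\in K\times D\times\cA$ with $u-a\prec\fm$. With $\delta=\phi^{-1}\der$, put
$$Z_k\ =\ Z_k^q\ :=\ \delta^k\big((Y-a)/\fm\big).$$
We view $Z_k$ as an affine function of variables $Y_0,\dots,Y_k$ standing for $Y,\dots,Y^{(k)}$; its coefficient of $Y_k$ is $1/\fm\phi^k$. The {\em box\/} $B^q_n$ is the subset of $K^n$ defined by $|Z_0|,\dots,|Z_{n-1}|\le1$. If $y\in K$ is near $u$, or $y$ lies in an admissible extension and realizes the cut of $u$, then $Z_k(y)\prec1$ for all $k$, so $\jet_ny$ lies in $B^q_n$.

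Call $q_1=(a_1,\fm_1,\phi_1)$ {\em finer\/} than $q$ if $\fm_1\prec\fm$ and $\phi_1\le\phi$. In that case
\begin{equation}\label{refine}
Z_k^q\ =\ c_k+\sum_{j\le k}c_{kj}Z_j^{q_1}\qquad\text{with } c_k\prec1,\quad c_{kj}\preceq(\fm_1/\fm)^{1/2}.
\end{equation}
This follows from Lemma~\ref{est}, since $c_{00}=\fm_1/\fm$ and $c_{k+1,j}=\delta c_{kj}+(\phi_1/\phi)c_{k,j-1}$. So the boxes form a directed family, and $|Z_k^q|\le1/2$ on finer boxes.

Let $D_k$ be the scale generated by the elements $\fm\phi^k$. Since $V^+$ is closed under roots, and $V(\cA)=\cO\subseteq V$, we have for each $z\in V^+$:
\begin{equation}\label{ratio}
\fm\phi^k\ \le\ z\,\fm_1\phi_1^k\quad\text{for all sufficiently fine $q$ and all $q_1$.}
\end{equation}

The {\em order\/} of $u$ is the supremum of the $n$ for which the boxes $B_n^q$ generate a complete type over $K$. It is at least $1$. Let $n$ be at most the order, and let $p=(u_0,\dots,u_{n-1})$ realize this type, with $u_0=u$. A definable set containing $p$ contains a box, so $p$ is independent over $K$. The conditions $|Z_n^q(p,Y_n)|\le1$ define a directed family of intervals in $K\langle p\rangle$, of radii $\fm\phi^n$. There are two possibilities.
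\begin{enumerate}
\item[(a)] The intervals have no common point. Then the order exceeds $n$, and the next coordinate $u_n$ is immediate over $K\langle p\rangle$, with scale generated by $D_n$.
\item[(b)] They have a common point $G(p)$, with $G$ definable. Then the graph of $G$ meets all boxes $B_{n+1}^q$, so the order equals $n$. We call $G$ an {\em equation\/} for $u$.
\end{enumerate}
If $u$ lies in an admissible extension that is a model of $T$ of finite rank over $K$, then $u$ has finite order, as otherwise $u,u',u'',\dots$ would be independent.

We shall use two changes of variables: multiplying $u$ by an element of $K^>$, and replacing $K$ by $K\circ h^{\mathrm{inv}}$ with $h\in\cO^+$, which divides the derivation by $h'$ and sends $h$ to $x$. Both act on jets by invertible triangular linear maps over $K$ that carry boxes to boxes. So they preserve the order, being special, and having a polynomial equation.

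In the next two lemmas, $n$ and $p$ are as above.

\begin{lemma}\label{omit}
If $D$ is not special, then $K\langle p\rangle$ omits $V^+$. If $u$ is a $\lambda$-element, then $K\langle p\rangle$ also omits $\cA$.
\end{lemma}
\begin{proof}
Suppose $K_k:=K\langle u_0,\dots,u_{k-1}\rangle$ omits $V^+$, with $k<n$. By \eqref{ratio}, the scale of $u_k$ over $K_k$ has as its ring the convex hull of $V$, and so it is not special. By Lemma~\ref{orth}, $K_{k+1}$ omits $V^+$. If $u$ is a $\lambda$-element, that scale is generated by the $\phi^{k+1}$, and $K_{k+1}$ omits it by the same lemma. Taking $(k+1)$th roots, we see that if $K_k$ omits $\cA$, then so does $K_{k+1}$.
\end{proof}

\noindent
For a homogeneous polynomial $P$ in $dY_0,dY_1,\dots$ over $K\langle p\rangle$, let $\|P\|_q$ be the largest absolute value of its coefficients when it is written in terms of $dZ_0^q,dZ_1^q,\dots$. By \eqref{refine}, $\|P\|_{q_1}\preceq\|P\|_q$ for finer $q_1$. We write $d^kF$ for the $k$th differential of $F$.

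\begin{lemma}\label{deriv}
Let $F$ be definable, $|F(p)|\le c\in K^>$, and $k\ge1$. Then $\|d^kF(p)\|_q\preceq c$ for all sufficiently fine $q$.
\end{lemma}
\begin{proof}
We may take $c=1$. It is enough to treat $k=1$, since that case can then be applied to the coefficients of $d^{k-1}F$ with respect to a fixed $q$. We use induction on $n$, the case $n=0$ being trivial.

Choose a box on which $F$ is $\C^2$, $|F|\le1$, and $\der_{n-1}^2F$ has constant sign. Use its coordinates $(Z,t)$, where $Z=(Z_0,\dots,Z_{n-2})$ and $t=Z_{n-1}$, and write $p=(p_0,t^*)$, so $|t^*|\le1/2$. As $F$ is convex or concave in $t$, we have $|\der F/\der t|\le4$ for $|t|\le1/2$.

The set $X:=\{d_ZF(p_0,t):|t|\le1/2\}$ is closed, bounded, and definable in $K\langle p_0\rangle$. In this model choose a basis $d_ZF(p_0,t_j)$, $j=1,\dots,m$, of the span of $X$ whose determinant has maximal absolute value. By Cramer's rule every element of $X$ is a combination of these with coefficients in $[-1,1]$. This statement is elementary, so it applies to $d_ZF(p_0,t^*)$ as well.

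Write $t_j=\tau_j(p_0)$ with $\tau_j$ definable over $K$, and put $F_j(Z):=F(Z,\tau_j(Z))$. Then
$$d_ZF(p_0,t_j)\ =\ dF_j(p_0)-\frac{\der F}{\der t}(p_0,t_j)\,d\tau_j(p_0).$$
Both $F_j(p_0)$ and $\tau_j(p_0)$ lie in $[-1,1]$, so by induction the right side has norm $\preceq1$ for all sufficiently fine $q$. The same then holds for $d_ZF(p)$, and hence for $dF(p)$.
\end{proof}

\subsection*{Cuts of finite order}
Suppose now that $u$ has finite order $r$, with equation $G$. Take $n=r$, write $\jet$ for $\jet_r$, and give $L:=K\langle p\rangle$ the $G$-derivation. For each $q$, the function $F^q(Y):=\fm\phi^rZ_r^q(Y,G(Y))$ differs from $G$ by an affine function, and $|F^q(p)|\le\fm\phi^r$. Hence
\begin{equation}\label{resid}
|b^{(r)}-G(\jet b)|\ \le\ 2\fm\phi^r\quad\text{for $b\in K$ near $u$.}
\end{equation}

\begin{lemma}\label{adm}
$L$ is admissible. Hence every element of $L$ that is immediate over $K$ has finite order.
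\end{lemma}
\begin{proof}
Let $|F(p)|\le1$. For sufficiently fine $q$, Lemma~\ref{deriv} gives $\der_{r-1}F(p)\,\fm\phi^{r-1}\preceq1$. For $b$ near $u$ the same bound holds at $\jet b$, and $F(\jet b)'\prec\phi$. By \eqref{chain} and \eqref{resid} we get $|F_G(\jet b)|\le N\phi$, with an integer $N$ independent of $b$. Thus $F(p)'\preceq\phi$ for all sufficiently small $\phi\in\cA$.
\end{proof}

\begin{lemma}\label{poly}
{\rm(i)} If $\|d^kG(p)\|_q\preceq\varepsilon$ for some $k\ge1$, some $q$, and some $\varepsilon\in K$ with $0<\varepsilon<D_r$, then $u$ has a polynomial equation.

{\rm(ii)} If $G$ is a polynomial, then $K(p)$ is a differentially algebraic $H$-field extension of $K$ with the same constants.
\end{lemma}
\begin{proof}
The bound in (i) holds throughout some box inside $B_r^q$. There $G$ differs by $O(\varepsilon)$ from its Taylor polynomial of degree $k-1$ at the center. That polynomial is therefore an equation for $u$.

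In (ii), $K(p)$ is a differential subfield of $L$. Each $u_k$ is immediate over the real closure of $K(u_0,\dots,u_{k-1})$, because the centers of the intervals in (a) lie in that field. So $K(p)$ is an immediate extension of $K$. A positive infinite element of it has the form $f=h(1+\varepsilon)$ with $h\in\cO^+$ and $\varepsilon\prec1$, and $f^\dagger\sim h^\dagger>0$ by Lemma~\ref{adm}. This gives (ii).
\end{proof}

\noindent
Identify $dY_k$ with the operator $\der^k$, so $dZ_k=\delta^k\fm^{-1}$. The linearization of our equation is
$$A\ :=\ dY_r-dG(p)\ =\ \der^r+a_1\der^{r-1}+\cdots+a_r\ \in\ L[\der].$$
Given $q$, write $A=\fm\phi^r(\delta^r+b_1\delta^{r-1}+\cdots+b_r)\fm^{-1}$. With $\rho:=-a_1/r$ we have
\begin{equation}\label{b1}
\phi b_1/r\ =\ \fm^\dagger+\tfrac{r-1}{2}\phi^\dagger-\rho.
\end{equation}
For $r\ge2$ we also use the classical Laguerre--Forsyth invariant
$$w\ :=\ \tfrac{24}{r(r^2-1)}\Big(a_2-\tfrac{r-1}{2r}a_1^2-\tfrac{r-1}{2}a_1'\Big)\ \in\ L.$$
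Direct computation gives its transformation rule:
\begin{equation}\label{b2}
w-\omega(-\phi^\dagger)\ =\ \tfrac{24}{r(r^2-1)}\,\phi^2\Big(b_2-\tfrac{r-1}{2r}b_1^2-\tfrac{r-1}{2}\delta b_1\Big).
\end{equation}

\begin{lemma}\label{span}
Let $z\in V^+$. Then $b_1,\dots,b_r\preceq z$ for all sufficiently fine $q$.
\end{lemma}
\begin{proof}
Fix $q$ as in \eqref{ratio} with $k=r$. We have $A=\fm\phi^r\,dZ_r^q-dF^q(p)$. By Lemma~\ref{deriv}, for all sufficiently fine $q_1$ we get $\|A\|_{q_1}\preceq\fm\phi^r\le z\fm_1\phi_1^r$.
\end{proof}

\begin{prop}\label{reduce}
If some immediate element over $K$ has finite order, then there is one of finite order that has a polynomial equation or a special scale.
\end{prop}
\begin{proof}
Assume there is none of the latter kinds. Let $u$ have finite order $r$, with notation as above. We reach a contradiction in four cases.

\medskip\noindent
{\em Case 1: $V\ne\cO$.} By a change of variables we arrange $x\in V$. For $\phi\le1$ in $\cA$ we have $\phi\ge x^{-2}$ and $\phi^\dagger\prec1$, so $D_r=D$. By \eqref{b1} and Lemma~\ref{span}, for each $z\in V^+$ we have $\rho-\fm^\dagger\preceq z$ for all small enough $\fm\in D$. Thus $\rho$ is $V^+$-approximable. If $\rho$ is immediate with scale $V^+$, replace $u$ by $\rho$. Otherwise $|\rho-g^\dagger|<V^+$ for some $g\in K^>$, and we replace $u$ by $u/g$. Either way the new $u$ has finite order and the same ring $V$, and for each $z\in V^+$ we now have $\fm^\dagger\preceq z$ for all small enough $\fm\in D$. We form $r,G,L,A$ anew.

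The coefficients that express the $\fm\,dZ_k$ in terms of the $dY_j$, and conversely, are integer polynomials in $\phi^{\pm1}$, $\fm^\dagger$ and their derivatives. Using Lemma~\ref{est} and a suitable root of $z$, we see that for each $z\in V^+$ they are $\preceq z$ for all sufficiently fine $q$. With Lemma~\ref{span} this gives $|\der_kG(p)|<V^+$ for $k<r$. So $|\der_kG(p)|\le c\in V$ by Lemma~\ref{omit}.

Lemma~\ref{deriv} now gives $q$ with $\|d\der_kG(p)\|_q\preceq c$ for all $k<r$. As $D$ is not special, there is $z\in V^+$ with $\fm/\fm_1\ge z^6$ for all small enough $\fm_1\in D$. For sufficiently fine $q_1$, \eqref{refine} gives
$$\|d^2G(p)\|_{q_1}\ \preceq\ c\,(\fm_1/\fm)^{1/2}\cdot z\fm_1\ \preceq\ \fm_1/z\ <\ D.$$
This contradicts our assumption, by Lemma~\ref{poly}(i).

\medskip\noindent
{\em Case 2: $u=\lambda$ is a $\lambda$-element.} There are arbitrarily fine approximations of the form $q_\phi=(-\phi^\dagger,\phi,\phi)$. In $L[\der]$ put $\alpha_0=1$ and $\alpha_j=(\der+j\lambda)\alpha_{j-1}$. With $\eta:=(\lambda+\phi^\dagger)/\phi\prec1$ we have
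$$\alpha_j\ =\ \phi^{j+1}(\delta+j\eta)\cdots(\delta+\eta)\phi^{-1}.$$
So the $\phi^{-j-1}\alpha_j$ arise from the $dZ_j$ by a unitriangular matrix with entries $\preceq1$. Write $d^{r+2}G(p)=\sum c_{\boldsymbol i}\alpha^{\boldsymbol i}$ as a polynomial in $\alpha_0,\dots,\alpha_{r-1}$. Then
$$\|d^{r+2}G(p)\|_{q_\phi}\ \asymp\ \max_{\boldsymbol i}|c_{\boldsymbol i}|\phi^{r+1+e_{\boldsymbol i}},\qquad e_{\boldsymbol i}:=\sum_j(j+1)i_j-r-1\ \ge\ 1.$$
Consider a nonzero $c=c_{\boldsymbol i}$, and put $e=e_{\boldsymbol i}$ and $\beta=|c|^{-1/e}$. By Lemma~\ref{deriv} applied to $F^{q_\phi}$, for each $\phi$ we have $|c|\phi_1^{r+1+e}\preceq\phi^{r+1}$ for all small enough $\phi_1\in\cA$. So by \eqref{ratio}, for each $z\in\cO^+$ there is $\phi_1\in\cA$ with $\beta z\succeq\phi_1$. Hence $\beta$ exceeds every $\iota\in K$ with $\iota<\cA$. By Lemma~\ref{omit}, $\beta\ge\phi_0$ for some $\phi_0\in\cA$, which we may take independent of $\boldsymbol i$.

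For $\phi\le\phi_0$ the norm above is thus $\preceq\phi^{r+1}\cdot\phi/\phi_0$. For small enough $\phi$ this is $<D_r$, by \eqref{ratio}. Again Lemma~\ref{poly}(i) gives a contradiction.

\medskip\noindent
{\em Case 3: $D=\{\phi^\sigma:\phi\in\cA\}$ with $\sigma\in\{1,2\}$.} Take $\fm=\phi^\sigma$ in \eqref{b1}, and put $\lambda:=-\rho/(\sigma+\frac{r-1}2)$. For each $z\in\cO^+$, Lemma~\ref{span} gives $\lambda+\phi^\dagger\preceq z\phi$ for all small enough $\phi$. Given $\phi_0\in\cA$, we can choose $z$ with $z\phi\prec\phi_0$ for all small enough $\phi$. So $\lambda\in L$ is a $\lambda$-element, by \eqref{nest}. It has finite order by Lemma~\ref{adm}, which Case~2 excludes.

\medskip\noindent
{\em Case 4: $V=\cO$.} Suppose $r\ge2$. By \eqref{b2} and Lemmas~\ref{span} and~\ref{est}, for each $z\in\cO^+$ we have $w-\omega(-\phi^\dagger)\preceq z^2\phi^2$ for all small enough $\phi$. As in Case~3, it follows that $w-\omega(-\phi^\dagger)\prec\phi^2$ for all $\phi\in\cA$. Since $K$ is $\omega$-free, $w\in L$ is immediate with scale $\{\phi^2:\phi\in\cA\}$, which Case~3 excludes.

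So $r=1$. By \eqref{b1}, for each $\phi\in\cA$ we have $\rho-\fm^\dagger\prec\phi$ for all small enough $\fm\in D$. Thus $\rho$ is $\cA$-approximable, and Case~3 gives $g\in K^>$ with $|\rho-g^\dagger|<\cA$. Replace $u$ by $u/g\in L$. Then for each $z\in\cO^+$ we have $\fm^\dagger\prec z^\dagger$, and so $1/z\prec\fm\prec z$, for all small enough $\fm\in D$. Hence $D=\cO^+$.

If $u-a\prec\fm\in D$, then $u'-a'\prec\fm'$ by admissibility. So $u'$ is $\cA$-approximable, and Case~3 gives $a\in K$ with $|u'-a'|<\cA$. But $|u-a|\sim\fm$ for some $\fm\in D$, and then $|u'-a'|\sim\fm'\in\cA$, a contradiction.
\end{proof}

\section{Extending $\cR$-Hardy Fields to $H$-closed $\cR$-Hardy Fields}\label{ext}

\subsection*{The property of $\omega$-freeness}

\begin{lemma}\label{free}
Every maximal $\cR$-Hardy field $H$ is $\omega$-free.
\end{lemma}
\begin{proof}
Suppose not. The proof of \cite[Theorem~3.1]{ADH1} gives $w\in H$ and a Hardy field extension $H(\lambda,\gamma)$ in which $\lambda$ is a $\lambda$-element,
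$$\gamma'\ =\ -\lambda\gamma,\qquad 2\lambda'\ =\ \gamma^2-\lambda^2-w,$$
and $\iota<\gamma<\cA$ for all $\iota\in H$ with $\iota<\cA$. The germ $\lambda$ is non-oscillating over $H$, and $H\langle\lambda\rangle$ omits $\cA$ by Lemma~\ref{orth}. So each element of $H\langle\lambda\rangle$ is eventually above or eventually below $\gamma$. Thus $(\lambda,\gamma)$ is non-oscillating over $H$, and Lemma~\ref{adjoin} contradicts maximality.
\end{proof}

\subsection*{Solving nearly linear equations}
The next lemma is a nonlinear form of Levinson's argument~\cite{L}. Let $M$ be a Hardy field, $\Lambda=\operatorname{diag}(\Lambda_k)$ an $r\times r$ matrix over $M[i]$, and $e_k\in M^>$ with $e_k^\dagger=\operatorname{Re}\Lambda_k$. Let $R(t,\zeta)$ be continuous for large $t$ and $\zeta\in\mathbb C^r$, and Lipschitz in $\zeta$ with constant $O(t^{-2})$. We consider the system
\begin{equation}\label{system}
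\zeta'\ =\ \Lambda\zeta+R(t,\zeta).
\end{equation}
For $w\in M^>$, a $\C^1$-germ $\xi$ is a {\em $w$-solution\/} if $\xi'-\Lambda\xi-R(t,\xi)=O(w/t^2)$.

\begin{lemma}\label{lev}
Let $w\preceq w_0$ in $M^>$ be such that for each $k$, either $e_k\prec w$ or $e_k\succ w_0$. Let $\xi$ be a $w$-solution. Then \eqref{system} has a solution with $\zeta-\xi=O(w)$. Moreover, every solution with $\zeta-\xi=O(w_0)$ satisfies $\zeta-\xi=O(w)$.
\end{lemma}
\begin{proof}
Subtracting $\xi$, we reduce to $\xi=0$ and $R(t,0)=O(w/t^2)$. Take $t_0$ so large that all $e_k/w$ and $e_k/w_0$ are monotone on $[t_0,\infty)$. Take $\Phi_k$ with $\Phi_k^\dagger=\Lambda_k$ and $|\Phi_k|=e_k$. If $e_k\prec w$, put $t_k^*=t_0$ and let $c_k\in\mathbb C$ be arbitrary. Otherwise put $t_k^*=\infty$ and $c_k=0$. Define
$$(\mathcal T\zeta)_k(t)\ :=\ \Phi_k(t)\Big(c_k+\int_{t_k^*}^t\Phi_k(s)^{-1}R_k\big(s,\zeta(s)\big)\,ds\Big).$$
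For $s$ between $t_k^*$ and $t$ we have $e_k(t)w(s)/e_k(s)\le w(t)$, and likewise for $w_0$. Let $X_w$ be the Banach space of continuous $\zeta$ on $[t_0,\infty)$ with norm $\sup|\zeta|/w<\infty$. Then $\mathcal T$ maps each of the spaces $X_w\subseteq X_{w_0}$ into itself, with Lipschitz constant $O(1/t_0)$. For large $t_0$ it therefore has a unique fixed point in each, and the two coincide. This fixed point solves \eqref{system}.

Conversely, a solution in $X_{w_0}$ is a fixed point of $\mathcal T$ for suitable $c_k$, because $\zeta_k/\Phi_k\to0$ when $e_k\succ w_0$. So it lies in $X_w$.
\end{proof}

\begin{prop}\label{special}
Let $K$ be as in Section~\ref{jets}, and suppose some immediate element of finite order has a special scale. Then there are $r\ge1$, a definable function $G$, and a definable set $X\subseteq K^r$ such that the conditions
\begin{equation}\label{cond}
y^{(r)}=G(\jet_ry),\qquad \jet_ry\in X\qquad\text{(eventually)}
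\end{equation}
have a solution $y\in\C^r$. For every such solution, $y\notin K$ and $\jet_ry$ is non-oscillating over $K$.
\end{prop}
\begin{proof}
Let $u$ be that element, with notation as in Section~\ref{jets}. The conclusion is invariant under our changes of variables, so we arrange $x\in V$ and $D=\{1/c:c\in V^>\}$. By Lemma~\ref{est}, $V$ is closed under differentiation. For $\fm,\phi\le1$ the $dZ_k$ have coefficients in $V$, and the computation for \eqref{refine} gives $\|dY_k\|_q\preceq\fm^{1/2}$. Thus each box contains a cube $|Y-p|\le\varepsilon$ with $\varepsilon\in D$. Also, as $b\in K$ approaches $u$, both $|\jet b-p|$ and $|b^{(r)}-G(\jet b)|$ become smaller than any given element of $D$; for the latter use \eqref{resid}.

Lemma~\ref{deriv}, applied to some $F^q$, gives $\kappa\ge x$ in $V$ that bounds the partial derivatives of $G$ of orders $1$ and $2$ at $p$. Increasing $\kappa$, we can assume these bounds hold on a box containing the cube $|Y-p|\le3/\kappa$. We can also assume that on this box $G(Y)=G_0(h,Y)$, with $h$ from $K$ and $G_0$ a $0$-definable $\C^2$-function on an open set.

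Put $\eta=\kappa^{-N}$, where the integer $N$ will be chosen below, depending only on $r$. Take $a\in K$ with $|\jet a-p|\le\eta/2$, and let $Q$ be the cube $|Y-\jet a|\le2\eta$. Then $|\jet b-\jet a|\le\eta$ for $b$ near $u$. Put
$$A_0:=\der^r-\sum_{k<r}\der_kG(\jet a)\,\der^k,\qquad E(Y):=G(Y)-\sum_{k<r}\der_kG(\jet a)\,Y_k.$$
Our equation reads $A_0(y)=E(\jet y)$, and $E$ has Lipschitz constant $O(\kappa\eta)$ on $Q$.

Let $M$ be a maximal Hardy field containing $K$. By Fact~\ref{fact}(i),
$$A_0\ =\ (\der-g_r)\cdots(\der-g_1),\qquad g_1,\dots,g_r\in M[i].$$
Here $g_1$ is a zero of the Riccati transform of $A_0$, obtained by replacing $\der^k$ with $P_k(g)$, where $P_0=1$ and $P_{k+1}=gP_k+P_k'$. If $g\succ1$, then $P_k(g)\sim g^k$ by Lemma~\ref{est}. Hence $g_1\preceq\kappa$. Dividing by $\der-g_1$ and repeating, we bound all $g_j$, and their derivatives, by a power of $\kappa$ depending only on $r$. Define the triangular matrix $S$ by $S\,\jet y=\zeta$, where
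$$\zeta_k\ =\ x^{2k}(\der-g_k)\cdots(\der-g_1)y\qquad(0\le k<r).$$
The entries of $S$ and $S^{-1}$ are $\preceq\kappa^m$, for some $m\ge 0$ depending only on $r$. Take $N=2r+m+1$. With $\pi$ the nearest-point projection to $Q$, consider the system
$$\zeta_k'\ =\ (g_{k+1}+2k/x)\zeta_k+x^{-2}\zeta_{k+1}\quad(k<r),\qquad \zeta_r:=x^{2r}E\big(\pi\operatorname{Re}S^{-1}\zeta\big),$$
where all parameters are evaluated at $t$. It has the form \eqref{system}. If $y$ solves our equation and $\jet y\in Q$, then $S\,\jet y$ solves the system. Conversely, if $\zeta$ solves the system, then $y=\operatorname{Re}\zeta_0$ satisfies $\jet y=\operatorname{Re}S^{-1}\zeta$ and $A_0(y)=E(\pi\,\jet y)$, since $A_0$ is real. For each $w\in D$, the germ $S\,\jet b$ is a $w$-solution for all $b$ near $u$.

Choose $w_0\le\eta$ in $D$ such that for each $k$, either $e_k\succ w_0$ or $e_k<D$. Then Lemma~\ref{lev} applies to every $w\le w_0$ in $D$. Put $\varepsilon=w_0/\kappa^m$ and $w_1=\varepsilon/\kappa^{m+1}$. Fix $b_0$ so near $u$ that $S\,\jet b_0$ is a $w_1$-solution, $|\jet b_0-p|\le\varepsilon/2$, and hence $|\jet b_0-\jet a|\le\eta$. Let $X\subseteq Q$ be the cube $|Y-\jet b_0|\le\varepsilon$. The first part of Lemma~\ref{lev} gives $y$ with $\jet y-\jet b_0=O(\varepsilon/\kappa)$, and this $y$ solves \eqref{cond}.

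Now let $y$ be any solution of \eqref{cond}. For $b$ near $u$ we have $S\,\jet y-S\,\jet b=O(w_0)$. By the second part of the lemma, for each $w\in D$ we get $\jet y-\jet b=O(\kappa^mw)$ for all $b$ near enough to $u$. The $dZ_k$ have coefficients in $V$ and $Z_k(b)\prec1$, so $\jet y$ lies eventually in each box. The boxes generate a complete type, which is not realized in $K$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a maximal $\cR$-Hardy field. Then every immediate element over $H$ has infinite order. No Hardy field extension of $H$ contains such an element.
\end{theorem}
\begin{proof}
By Lemma~\ref{free}, Section~\ref{jets} applies to $H$. Suppose the first claim fails, and take $u$ as in Proposition~\ref{reduce}. If its scale is special, Proposition~\ref{special} and Lemma~\ref{adjoin} contradict maximality. So $u$ has a polynomial equation $G$. By Lemma~\ref{poly}(ii) and Fact~\ref{fact}, $H(p)$ embeds over $H$ into a maximal Hardy field. The image $y$ of $u$ satisfies $y^{(r)}=G(\jet_ry)$. Also $\jet_ry$ lies in all boxes, so it is non-oscillating over $H$. Again Lemma~\ref{adjoin} contradicts maximality.

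If $y$ is immediate and lies in a Hardy field extension, then each $\jet_ny$ lies in all boxes. By the first claim $(y,y',\dots)$ is non-oscillating over $H$, so $y\in H$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem A]
A maximal $\cR$-Hardy field $H$ is Liouville closed and $\omega$-free. If it were not newtonian, Fact~\ref{fact} would give a differentially algebraic element, immediate over $H$, in a Hardy field extension. Such an element has finite order, contrary to Theorem~\ref{main}. The intermediate value property follows by \cite[Corollary~1.7]{ADH1}.
\end{proof}

\noindent
In proving Theorem~A we adjoined only solutions of definable differential equations. So if $\cR$ has smooth or analytic cell decomposition, the theorem also holds within the class of smooth, respectively analytic, $\cR$-Hardy fields.

\section{Maximality and IVP for Definable Functions}\label{ivp}

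\noindent
Let $\cR_0$ be polynomially bounded, with theory $T_0$. We use two known results. The first is the {\em valuation inequality\/} \cite[Section~5]{D1}: for an extension $E\supseteq K$ of models of $T_0$, the quotient $v(E^\times)/v(K^\times)$ is a vector space over the field of exponents of $T_0$, of dimension at most the rank of $E$ over $K$.

The second is \cite[Theorem~B]{DS}; see also \cite[Section~1]{K2}. If $\cR_0$ defines $\exp|_{[0,1]}$, then $(\cR_0,\exp)$ is o-minimal and eliminates quantifiers in the language with $\exp$, $\log$ and all $0$-definable functions of $\cR_0$. Its $0$-definable functions are given piecewise by terms of that language.

\subsection*{Producing independent values}
Let $K$ be a Liouville closed Hardy field and $H$-field that is closed under $\exp$ and $\log$. Let $L$ be an ordered differential exponential field extension that is either a maximal Hardy field or a model of the theory of $\R_{\exp}$, with $(\exp f)'=f'\exp f$. For $f\in L$, write $f\gg1$ if $|f|\ge h$ for some positive infinite $h\in K$, and $f\gg g$ if $f/g\gg1$. Call $f\in L^\times$ {\em new\/} if for each $g\in K^\times$ either $f\gg g$ or $g\gg f$. Assume
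\begin{equation}\label{pos}
f>0,\ f\gg1\quad\Longrightarrow\quad f'>0.
\end{equation}
Applying this to $h\exp(\pm f)$ with $f\preceq1$ shows that $L$ is admissible. The next lemma adapts an argument from \cite[Section~16.1]{ADH}.

\begin{lemma}\label{values}
Let $\mathcal X\subseteq L\setminus K$ be such that for each $g\in\mathcal X$ there is $a\in K$ with $g-a$ new and $\log|g-a|\in\mathcal X$. Let $f\in\mathcal X$. Then there are $\fm_0,\fm_1,\dots\in L^>$ with
$$K(f,\dots,f^{(n)})\ =\ K(\fm_0,\dots,\fm_n)\quad\text{for all $n$,}$$
such that $h\prod_{k\le n}\fm_k^{c_k}\not\asymp1$ whenever $h\in K^\times$ and $c_0,\dots,c_n\in K\cap\R$ are not all zero.
\end{lemma}
\begin{proof}
First let $t\gg1$ be positive, and take a positive infinite $h\in K$ with $h^2\le t$. Then $t'>h'$ by \eqref{pos}, and $|(1/t)'|<h'$ by admissibility. So $h'<t'<t^2h'$, and $\log t'\in K+O(\log t)$.

If $t$ is new, then so is $t'$. Indeed, $t'\gg g$ for positive $g<\cA$ in $K$. If $g=k'$ with $k\in K$ positive infinite, then \eqref{pos} gives $t'/k'>t/k$ when $t\gg k$, and $k'/t'>k/t$ when $k\gg t$. Consequently, for new $t\gg1$ of either sign,
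\begin{equation}\label{logder}
\log|a'+t'|\ \in\ K+O\big(\log|t|\big)\qquad(a\in K).
\end{equation}

Choose $a_k\in K$ such that $t_0=f-a_0$ and all $t_{k+1}=\log|t_k|-a_{k+1}$ are new. Since $t_{k-1}$ is new, $t_k\gg1$ for $k\ge1$. Since $t_{k+1}$ is new, $t_{k+1}\preceq\log|t_k|$. So $t_1\gg t_2\gg\cdots\gg1$.

Put $\fm_0=|t_0|$ and $s_1=t_1$. Given $s_k\sim t_k$ with $k\ge1$, put $\fm_k=|s_k'|$. We have $\log|s_k|=a_{k+1}+t$ with $t\sim t_{k+1}$, so by \eqref{logder},
$$\log\fm_k\ =\ a_{k+1}+t+\log|a_{k+1}'+t'|\ =\ b_{k+1}+s_{k+1}$$
for some $b_{k+1}\in K$ and $s_{k+1}\sim t_{k+1}$. With $b_1=a_1$ we get $\fm_{k+1}=|\fm_k^\dagger-b_{k+1}'|$ for all $k\ge0$, which gives the equality of fields. Finally, $\sum c_k\log\fm_k\in K+\sum c_ks_{k+1}$. The last sum is new and $\gg1$, so the left side is not in $K+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
First let $\cR=\cR_0$. Let $H$ be a maximal $\cR$-Hardy field, contained in a maximal Hardy field $M$. By Theorem~\ref{main}, no element of $M$ is immediate over $H$. As the residue field is $\R$, for each $g\in M\setminus H$ there is $a\in H$ with $v(g-a)\notin v(H^\times)$. Moreover, no positive infinite $\ell\in M$ lies below all positive infinite elements of $H$, since $-(\ell')^\dagger$ would be a $\lambda$-element by \eqref{nest}. So $\gg$ agrees with $\succ$ on $M$, and Lemma~\ref{values} applies to $\mathcal X=M\setminus H$.

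Suppose $f\in\mathcal X$, and take $\fm_0,\fm_1,\dots$ as in that lemma. Assume inductively that $(\fm_0,\dots,\fm_{n-1})$ is non-oscillating over $H$. By the valuation inequality, each nonzero element of $H\langle\fm_0,\dots,\fm_{n-1}\rangle$ is $\asymp$ some $h\prod_{k<n}\fm_k^{c_k}\in M$. The ratio of $\fm_n$ to such a product tends to $0$ or $\pm\infty$. So $(\fm_0,\dots,\fm_n)$ is non-oscillating. Hence so is $(f,f',\dots)$, and $f\in H$ by Lemma~\ref{adjoin}. Thus $M=H$.

If $\cR=(\cR_0,\exp)$ is simply exponential, then a maximal $\cR_0$-Hardy field is closed under $\exp$ and $\log$, and so is an $\cR$-Hardy field. Hence maximal $\cR$-Hardy fields are maximal $\cR_0$-Hardy fields.
\end{proof}

\subsection*{Locating a change of sign}
From now on $\cR=(\cR_0,\exp)$ is simply exponential and $H$ is a maximal $\cR$-Hardy field.

\begin{lemma}\label{boundary}
Let $X\subseteq H^n$ be definable, with $\jet_nw\in X$ for all sufficiently small $w\in\cO^+$. Then for each sufficiently large real $c$ there is $w\in H$ with $w-c\prec1$ and $\jet_nw\in X$.
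\end{lemma}
\begin{proof}
We may assume $n\ge3$. With $\gamma=w'$ and $\lambda=-\gamma^\dagger$, the tuple $(w,\gamma,\jet_{n-2}\lambda)$ is a birational transform of $\jet_nw$. In these coordinates consider the following conditions:
\begin{enumerate}
\item[(i)] $\jet_{n-2}\lambda$ lies in all boxes for the cut of a $\lambda$-element;
\item[(ii)] $\iota<\gamma<\phi$ for all $\phi\in\cA$ and all $\iota\in H$ with $\iota<\cA$;
\item[(iii)] $m<w<h$ for all $m\in\mathbb N$ and $h\in\cO^+$.
\end{enumerate}
We claim they generate a complete type. By Theorem~\ref{main}, (i) does, and by Lemma~\ref{omit} the resulting field $L=H\langle\jet_{n-2}\lambda\rangle$ omits $\cA$ and $\cO^+$. So (ii) determines the type of $\gamma$ over $L$. For $h\in\cO^+$ we have $|\log\gamma-\log h'|\le2\log h$. No $a\in L$ has $|\log\gamma-a|<\cO^+$, as $\exp a$ would then satisfy (ii). Thus $\log\gamma$ is immediate over $L$, with the positive infinite elements of $L$ as its scale. By Lemma~\ref{orth}, $L\langle\gamma\rangle$ omits $\cO^+$, so (iii) determines the type of $w$ over it. This proves the claim.

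Any finitely many of the conditions hold for $w=\ell$, if $\ell\in\cO^+$ is small enough. So $X$ belongs to our type. They also hold for $w=c-1/\ell$, if $c\in\R$ is large and $\ell\in\cO^+$ is small, since then $\gamma=\ell'/\ell^2$ and $\lambda=-(\ell')^\dagger+2\ell^\dagger$.
\end{proof}

\noindent
Let $F,f,g$ be as in Theorem~C, and suppose that $F(\jet_{n+1}y)$ has no zero in $[f,g]$. Its sign $\sigma(y)$ is then locally constant, because the derivation is continuous. Call a closed subinterval {\em mixed\/} if $\sigma$ takes both values on it. By local constancy, each mixed interval has a mixed subinterval avoiding any given point. Let $\operatorname{st}\colon H\to[-\infty,+\infty]$ be the standard part map.

\begin{lemma}\label{loc}
Let $\xi\colon H\to H$ be definable. Every mixed interval $J$ has a mixed subinterval on which $\xi$ is monotone and $\operatorname{st}\xi$ is constant.
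\end{lemma}
\begin{proof}
Avoiding finitely many points, we can assume that $\xi$ is continuous and strictly monotone on $J$; the case of constant $\xi$ is trivial. Use $w=\xi(y)$ as the variable. By the chain rule, outside a finite set $\jet_{n+1}y$ is a definable function of $\jet_{n+1}w$.

If the lemma fails, then $\sigma$ depends only on $\operatorname{st}w$, and so induces a nonconstant function $s$ on the interval $\operatorname{st}\xi(J)\subseteq[-\infty,+\infty]$. If $+\infty$ belongs to this interval, Lemma~\ref{boundary} gives $s(c)=s(+\infty)$ for all large real $c$. The same argument in the variables $-w$ and $\pm1/(w-c)$, for $c\in\R$, shows that $s$ is locally constant everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
We keep the assumption that there is no zero. By Theorem~B, $H$ remains maximal for any reduct of $\cR$, so we can assume that the language is countable. Take a countable elementary submodel $\mathcal N$ of a sufficiently large initial segment of the set-theoretic universe, containing $\cR,H,F,f,g$. Then $K:=H\cap\mathcal N$ is an $H$-closed $\cR$-Hardy field. Below, ``definable'' means definable over $K$.

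\medskip\noindent
{\em Step 1: every immediate element over $K$ has infinite order.} Otherwise apply Proposition~\ref{reduce}. A polynomial equation is impossible, by Lemma~\ref{poly}(ii) and Fact~\ref{fact}(ii), as $K$ is $H$-closed. So Proposition~\ref{special} applies. By elementarity, \eqref{cond} has a solution $y\in\mathcal N$. Then $\jet_ry$ is non-oscillating over $K$, and so, again by elementarity, over $H$. By Lemma~\ref{adjoin} we get $y\in H\cap\mathcal N=K$, a contradiction.

\medskip\noindent
{\em Step 2: choice of a cut.} Enumerate the elements $b_m$ of $K$ and the unary definable functions $\xi_m$. Lemma~\ref{loc} and elementarity give mixed intervals $J_0\supseteq J_1\supseteq\cdots$ with endpoints in $K$, such that $b_m\notin J_m$, and on $J_m$ the function $\xi_m$ is monotone with constant standard part. They determine a cut in $K$; let $u$ realize it. Then $\sigma$ takes both values at points of $K$ arbitrarily near $u$. Also $\xi_m(u)$ lies between the values of $\xi_m$ at the endpoints of $J_m$. Hence:
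\begin{equation}\label{nores}
\text{for each $z\in K\langle u\rangle$, either $z\gg1$, or $|z-c|\le\varepsilon$ for some $c,\varepsilon\in K$ with $\varepsilon\prec1$.}
\end{equation}

\medskip\noindent
{\em Step 3: a derivation on an extension of finite rank.} Let $r$ be least such that, for some definable $G$, the difference $b^{(r)}-G(\jet_rb)$ takes values $\ge0$ and values $\le0$ at points $b\in K$ arbitrarily near $u$. Such $r$ exists: otherwise induction and cell decomposition would make $\sigma$ constant near $u$. Clearly $r\ge1$. By the same induction, as $b$ approaches $u$ the jets $\jet_rb$ converge to a complete type, realized by an independent tuple $p$ with first entry $u$.

Give $L:=K\langle p\rangle$ the $G$-derivation. We check \eqref{pos} by a convexity argument, in the spirit of the order~$1$ results of \cite{D2,K2}. Let $\Phi$ be definable and $\Phi(p)\ge h$, with $h\in K$ positive infinite. For $b$ near $u$ we have $\Phi(\jet_rb)\ge h$, so $\Phi(\jet_rb)'>0$, and $\der_{r-1}\Phi(\jet_rb)$ has constant sign. By the choice of $G$, the last term in \eqref{chain} is $\le0$ for some $b$ arbitrarily near $u$. For such $b$ we get $\Phi_G(\jet_rb)>0$. Hence $\Phi(p)'>0$.

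So $L$ is admissible and has finite rank over $K$. By Step~1, no element of $L$ is immediate over $K$.

\medskip\noindent
{\em Step 4: the contradiction.} For $z\in\mathcal X:=K\langle u\rangle\setminus K$, take $a\in K$ with $v(z-a)$ maximal. Then $z-a$ is new. For otherwise there is $h\in K^\times$ such that neither $(z-a)/h$ nor its inverse is $\gg1$, and \eqref{nores} gives $c\in K$ with $z-a-ch\prec z-a$. Also $\log|z-a|\in\mathcal X$. By Lemma~\ref{values}, the field $K(u,u',\dots)$ contains infinitely many elements whose values are linearly independent modulo $v(K^\times)$ over the field of exponents of $T_0$.

On the other hand, $G(p)$ is the value, at $p$ and parameters from $K$, of a term built from $\exp$, $\log$ and $0$-definable functions of $\cR_0$. Let $E$ be the $T_0$-definable closure of $K$, $p$, and the values of its finitely many subterms. By the chain rule and induction on subterms, $E$ is closed under the derivation. So $E\supseteq K(u,u',\dots)$. But $E$ has finite rank over $K$ as a model of $T_0$, contradicting the valuation inequality.
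\end{proof}

\end{document}
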